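\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\dd}{{\rm d}}
\newcommand{\Lie}{{\mathscr L}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Rm}{{\rm Rm}}

\begin{document}

\title{Stationary Implies Axisymmetric near a Smooth Extremal Horizon in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rigidity theorem of Hollands and Ishibashi for extremal black holes assumes that the spacetime is analytic and that the angular velocities of the horizon satisfy a diophantine condition. We prove a rigidity theorem that assumes neither. In any dimension $n\ge4$, a smooth stationary solution with a rotating degenerate horizon has a horizon Killing field and a torus of axial symmetries in a neighborhood of the horizon, provided the horizon data satisfy an explicit inequality. For spherical horizons whose near-horizon geometry is of the usual $AdS_2$ type, the inequality is automatic when $n=4$ and is a non-trapping condition when $n=5$. It holds for all extremal Myers--Perry horizons in five dimensions, and for an open set of them in every dimension. Scalar and abelian gauge fields may be included.
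\end{abstract}

\section{Introduction}

Hollands and Ishibashi~\cite{HI} established two properties of stationary black holes with a rotating {\sl degenerate} horizon in $n\ge4$ dimensions: (i) the event horizon is a Killing horizon, and (ii) there are $N\ge1$ commuting axial symmetries. Their proof needs two technical assumptions. The metric must be real analytic, also across the horizon. And the angular velocities $\Omega=(\Omega_1,\dots,\Omega_N)$ must be diophantine: for some $q$, the bound $|\Omega\cdot m|>|\Omega|\,|m|^{-q}$ must hold for all but finitely many $m\in\mathbb Z^N$. In this paper we prove (i) and (ii) near the horizon for metrics that are only smooth, and for arbitrary $\Omega$.

Such rigidity theorems go back to Hawking~\cite{H72,Chr} for $n=4$, and to~\cite{HIW,MI} for non-degenerate horizons in higher dimensions. For non-degenerate horizons, analyticity was removed near the horizon in~\cite{FRW,AIK,Pet}. In four dimensions it has recently been removed in the whole exterior, under various global hypotheses~\cite{Radu,HLLZ,Al26}. For degenerate horizons, the main development since~\cite{HI} is the intrinsic rigidity theorem~\cite{DL,CDKL,Col,KS}. It assumes a Killing horizon and yields symmetries of the near-horizon limit, not of the spacetime. Non-rotating degenerate horizons in analytic four-dimensional spacetimes are treated in~\cite{HLZ}. We know of no published result that removes analyticity for degenerate horizons in $n\ge5$, which is our main concern.

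The smooth theorems just quoted depend on a non-zero surface gravity. It provides either a bifurcation surface or the positive term in a Carleman estimate. Without it, solutions of wave equations that vanish to infinite order on a horizon need not vanish near it~\cite{Pet}. A degenerate horizon lies at the end of an infinitely long throat, along which the lower order terms in the equations do not decay. To dominate them one needs the oscillation caused by the rotation, and this is weak for the modes with small $\Omega\cdot m$. So the small divisors of~\cite{HI} appear a second time.

Our hypothesis involves only data on a cross-section $\Sigma$ of the horizon. These are the metric, the projection $s$ of the stationary Killing field, and a function $\Gamma>0$, a Killing field $k$ and a constant $A$ supplied by intrinsic rigidity. When $A<0$, which is the $AdS_2$ case, we measure the failure of $k$ to be parallel to $s$ by
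\begin{equation}\label{theta}
\theta^2=\max_{x\in\Sigma}\ \min_{c\in\mathbb R}\ \frac{|k-cs|^2}{|A|\,\Gamma}(x)\,.
\end{equation}
We prove that (i) and (ii) hold in a neighborhood of the horizon if $A>0$, or if $A<0$ and
\begin{equation}\label{cond}
\theta<\theta_N:=\begin{cases}1& N=1,2,\\[2pt] 2\sqrt{N-1}/N& N\ge3.\end{cases}
\end{equation}
Here $N$ is the dimension of the torus generated by $s$. Condition~\eqref{cond} places no arithmetic restriction on $\Omega$, and it holds for Myers--Perry horizons whose angular velocities have Liouville ratios. It is not always satisfied, and we do not know what happens when it fails.

The argument has three steps. First we solve the small divisor equation of~\cite{HI} by reducing it to an elliptic equation, of the kind used to select cross-sections of isolated horizons~\cite{ABL,LP}. This gives the symmetries to infinite order on the horizon. Next we show that the failure of symmetry obeys a system of wave and transport equations whose coefficients are bounded along the throat. Such systems come from~\cite{Al09,WY,IK13}, and we close ours by adding the derivative of the curvature as an unknown, as in~\cite{Kot}. The last and main step is a Carleman estimate in the throat, which uses the stationary Killing field in the spirit of~\cite{IK09}. We do not apply it to the Lie derivative of the metric along $s$. We apply it to the Lie derivative along a {\sl periodic} field close to $s$, which changes with the Carleman parameter. Dirichlet's theorem provides such fields, with bounds that are the same for all $\Omega$. Periodic approximation was used to bypass small divisors in Hamiltonian dynamics by Lochak~\cite{Loc}.

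Section~\ref{vac} treats the vacuum case and section~\ref{mat} adds matter. Section~\ref{disc} discusses condition~\eqref{cond}. Appendix~\ref{appA} contains a computation in the near-horizon geometry, and appendix~\ref{appB} estimates $\theta$ for the Myers--Perry family. Signature and curvature conventions are those of~\cite{HI}. We write $\Rm$ for the Riemann tensor, and $C$ for constants that may change from line to line.

\section{Proof of the rigidity theorem in the vacuum case}\label{vac}

Let $(M,g)$ be a smooth spacetime of dimension $n\ge4$ with $R_{ab}=\Lambda g_{ab}$ and a complete Killing field $t$. Let $H$ be a smooth, non-expanding null hypersurface invariant under $t$. We assume that $H$ has a compact connected cross-section $\Sigma$ that meets each generator and each orbit of $t$ in $H$ once and transversally, and that the flow of $t$ is free and proper near $H$. This is the local situation at the event horizon in~\cite{HI}. No asymptotic condition is needed for Theorem~\ref{T1}.

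A function $u$ on $H$ whose level sets are cross-sections determines Gaussian null coordinates. In them $H=\{r=0\}$, the $x^A$ label the generators, and
\begin{equation}\label{gnc}
g=2(\dd r-r\alpha\,\dd u-r\beta_A\dd x^A)\,\dd u+\gamma_{AB}\,\dd x^A\dd x^B .
\end{equation}
On $H$ we have $\nabla_{\partial_u}\partial_u=\alpha\,\partial_u$, and the Raychaudhuri equation gives $\partial_u\gamma=0$. The $uA$ and $AB$ components of the field equations on $H$ then read~\cite[Appendix A]{HI}
\begin{align}
D_A\alpha&=\tfrac12\partial_u\beta_A\,,\label{uA}\\
\partial_u\partial_r\gamma_{AB}+\alpha\,\partial_r\gamma_{AB}&=E_{AB}:=\mathcal R_{AB}-D_{(A}\beta_{B)}-\tfrac12\beta_A\beta_B-\Lambda\gamma_{AB}\,.\label{AB}
\end{align}
Here $D$ and $\mathcal R_{AB}$ are the connection and Ricci tensor of $\gamma$, and $\Delta$ will denote its Laplacian.

We call the coordinates {\sl adapted} if $t(u)=1$. They then cover a $t$-invariant neighborhood of $H$, in which
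\[
t=\partial_u+s,\qquad s=s^A(x)\partial_A .
\]
Thus $\partial_u$ acts as $-\Lie_s$ on $t$-invariant fields, and $s$ is a Killing field of $(\Sigma,\gamma)$. We assume that $H$ is {\sl rotating}, $s\not\equiv0$, and {\sl degenerate}, which as in~\cite{HI} means that $\int_\Sigma\alpha=0$ in adapted coordinates. The closure of the flow of $s$ is a torus $\T$ of isometries of $\Sigma$, of dimension $N\ge1$. We write $s=\sum_i\Omega_i\psi_i$, where the $\psi_i$ are $2\pi$-periodic generators of $\T$ and $\Omega_1>0$. A continuous tensor field on $\Sigma$ that is invariant under $s$ is invariant under $\T$.

In~\cite{HI} the diophantine condition serves only to produce the following coordinates.

\begin{lemma}\label{L1}
For any $\Omega$, there are adapted coordinates in which $\alpha=0$ on $H$.
\end{lemma}

\begin{proof}
We begin as in~\cite{HI}. In any adapted coordinates, solve $\Delta\sigma=-\frac12D^A\beta_A$ on $\Sigma$. By~\eqref{uA}, $s(\sigma)-\alpha$ is harmonic, and its integral vanishes, so $s(\sigma)=\alpha$. Extend $\sigma$ to $H$ by $t$-invariance. Then $e^\sigma\partial_u$ is an affinely parametrized generator that commutes with $t$. Let $v$ be its parameter, with $v=0$ on $\Sigma$. In the coordinates $(v,x^A)$ on $H$,
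\[
t=a(x)\,\partial_v+s,\qquad a>0 .
\]
Dividing $v$ by the $\T$-average of $a$ preserves this form, so we may assume that this average is $1$. We shall solve $s(\eta)=a-1$.

For the rest of the proof, $\alpha,\beta,\gamma$ refer to the Gaussian null coordinates determined by $v$, and $L=\partial_r\gamma|_H$. On $H$ we have $\alpha=0$, so $\partial_v\beta=0$ by~\eqref{uA} and $\partial_vL=E$ by~\eqref{AB}. Since $H$ is totally geodesic, it carries an induced connection, which $t$ preserves. By~\eqref{gnc}, the Hessian of $v$ for this connection has components
\[
({\rm Hess}\,v)_{vv}=0,\qquad({\rm Hess}\,v)_{vA}=-\tfrac12\beta_A,\qquad({\rm Hess}\,v)_{AB}=\tfrac12L_{AB}.
\]
The only non-zero components of ${\rm Hess}\,a$ are $D_AD_Ba$. Now $t(v)=a$ implies $\Lie_t{\rm Hess}\,v={\rm Hess}\,a$. The $vA$ component of this identity is $\Lie_s\beta=0$, so $\beta$ and $E$ are $\T$-invariant. The $AB$ component at $v=0$ is
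\begin{equation}\label{hess}
D_AD_Ba+\beta_{(A}D_{B)}a=\tfrac12aE_{AB}+\tfrac12\Lie_sL_{AB}\,.
\end{equation}
Averaging~\eqref{hess} over $\T$ gives $E=0$. Its trace is therefore
\[
Pa=\tfrac12s({\rm tr}\,L),\qquad P:=\Delta+\beta^AD_A .
\]
The operator $P$ has index zero and commutes with $s$. By the maximum principle, its kernel consists of the constants and its range contains no non-zero constant. Hence $P\eta=\frac12{\rm tr}\,L-c$ has a smooth solution for a suitable constant $c$. Then $P(s(\eta)-a)=0$, so $s(\eta)-a$ is constant, and averaging shows that it equals $-1$. The function $u=v-\eta$ is an affine parameter on each generator and satisfies $t(u)=1$.
\end{proof}

We use these coordinates from now on. Call a function {\sl flat} if it vanishes to infinite order on $H$. The next lemma is proved in~\cite[sections 2 and 3]{HI}, in the part of the argument that follows the choice of coordinates. That part uses neither analyticity nor the diophantine condition.

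\begin{lemma}[Hollands--Ishibashi]\label{L2}
In adapted coordinates with $\alpha=0$ on $H$, the fields $\partial_u\alpha$, $\partial_u\beta$ and $\partial_u\gamma$ are flat.
\end{lemma}

We recall the induction. Suppose that these fields are $O(r^{j+1})$, as they are for $j=0$. The $u$-derivative of the $AB$ components of the field equations shows that $X=\partial_r^{j+1}\gamma|_H$ obeys $\Lie_s^2X=0$. Since $\Lie_s$ is skew-adjoint on $L^2(\Sigma)$, we get $\Lie_sX=0$, that is, $\partial_u\gamma=O(r^{j+2})$. The $rA$ and $ur$ components then give the same for $\beta$ and $\alpha$.

\medskip
By Lemma~\ref{L2}, the pull-backs of $g$ under $(u,r)\mapsto(u/\epsilon,\epsilon r)$ converge smoothly as $\epsilon\to0$ to a near-horizon geometry $g_0$. The {\sl intrinsic rigidity theorem}~\cite{DL,CDKL,Col}, in the form of~\cite[Theorem 1]{KS}, applies to any such geometry with compact connected $\Sigma$ whose Ricci tensor is non-negative on null vectors. It states the following. Let $\Gamma$ be the positive function on $\Sigma$, unique up to a constant factor, for which
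\[
k_A=D_A\Gamma-\Gamma\beta_A
\]
is divergence free. Then $k$ is a Killing field of $\gamma|_H$, $k(\Gamma)=0$, and $A=-2\Gamma\partial_r\alpha|_H-|k|^2/\Gamma$ is constant. With $r=\Gamma\rho$, the limit metric is
\begin{equation}\label{nh}
g_0=\Gamma\,(A\rho^2\dd u^2+2\,\dd u\,\dd\rho)+\gamma_{AB}(\dd x^A+\rho k^A\dd u)(\dd x^B+\rho k^B\dd u).
\end{equation}
By uniqueness, $\Gamma$ and $k$ are $\T$-invariant. If $A\ne0$ we scale $\Gamma$ so that $A=\pm1$, which does not affect~\eqref{theta}. For $A=-1$, eq.~\eqref{theta} implies that covectors $p$ on $\Sigma$ satisfy
\begin{equation}\label{dual}
p(k)^2\le\theta^2\,\Gamma|p|^2\qquad\text{whenever }p(s)=0 .
\end{equation}

We now work on the side $\rho>0$, in the coordinates $(u,\rho,x^A)$, and put $\tau=-\log\rho$. The torus $\T$ acts on the $x^A$, fixing $u$, $\rho$ and $r$. Let
\[
e_0=\rho^{-1}\partial_u,\qquad e_1=\rho\,\partial_\rho=r\partial_r .
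\]
Call a tensor field {\sl tame} if its components in the frame $(e_0,e_1,\partial_A)$ extend smoothly to $\rho=0$ and have flat $u$-derivatives. In the dual frame,
\[
g=2\Gamma\,(\rho\,\dd u)\frac{\dd\rho}{\rho}-\frac{2\Gamma\alpha}{\rho}(\rho\,\dd u)^2+2(\dd\Gamma-\Gamma\beta)(\rho\,\dd u)+\gamma ,
\]
so $g$ and $g^{-1}$ are tame by Lemmas~\ref{L1} and~\ref{L2}. The frame fields map tame functions to tame functions, and their only non-zero bracket is $[e_0,e_1]=e_0$. By the Koszul formula the connection coefficients are tame, and their values at $\rho=0$ are those of $g_0$. Hence $\nabla$ preserves tameness, and $\Rm$ is tame.

If $X$ is tame and $t$-invariant, then $\Lie_sX=-\Lie_{\partial_u}X$ is flat. The Taylor coefficients of $X$ at $\rho=0$ are then $\T$-invariant. So $\Lie_\psi X$ is flat for every $\psi$ in the Lie algebra $\mathfrak t$ of $\T$.

To have globally defined components, choose vector fields $e_2,\dots,e_J$ on $\Sigma$ that span every tangent space and that $\T$ transforms among themselves by orthogonal matrices. They are obtained by approximating a finite spanning family by finite Fourier sums with respect to $\T$. We identify a covariant tensor $X$ with the array of its values on $e_0,\dots,e_J$. We write $|X|$ for the Euclidean norm of this array, and $|\partial X|^2=\sum_i|e_i(X)|^2$. If $X$ is $t$-invariant, the flow of $t$ acts on the array by constant orthogonal matrices. In particular $|X|$ is $t$-invariant, and $|t(X)|\le C|X|$ with $C$ depending only on the rank. Tame $t$-invariant tensors are bounded near $H$. Finally, let $G=g/\Gamma$, and let $\Box_G$ be its scalar wave operator, acting on each component.

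The tensor $B=r\nabla\dd u=\nabla(r\,\dd u)-\dd r\otimes\dd u$ is tame and $t$-invariant. For $\psi\in\mathfrak t$ we define
\[
U_\psi=(\Lie_\psi\Rm,\ \Lie_\psi\nabla\Rm),\qquad Y_\psi=(\nabla^j\Lie_\psi g,\ \nabla^j\Lie_\psi B)_{j=0,1,2}\,.
\]
These fields are flat, $t$-invariant and linear in $\psi$.

\begin{lemma}\label{L3}
Near $H$, with $C$ independent of $\psi$,
\begin{equation}\label{sys}
|\Box_GU_\psi|+|e_1(Y_\psi)|\le C\big(|U_\psi|+|\partial U_\psi|+|Y_\psi|\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $\mathcal M(\dots)$ for a linear expression in its arguments whose coefficients are tame, $t$-invariant and independent of $\psi$. Put $\pi=\Lie_\psi g$. The commutator $[\Lie_\psi,\nabla]X$ is a contraction of $\nabla\pi$ with $X$. So for tame $t$-invariant $X$,
\begin{equation}\label{comm}
\nabla^2\Lie_\psi X=\nabla\Lie_\psi\nabla X+\mathcal M(Y_\psi),\qquad\nabla^a\nabla_a\Lie_\psi X=\Lie_\psi\nabla^a\nabla_aX+\mathcal M(Y_\psi).
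\end{equation}
By the Bianchi identities and the field equations, $\nabla^a\nabla_a$ of $\Rm$ and of $\nabla\Rm$ are polynomials in $g$, $g^{-1}$, $\Rm$ and $\nabla\Rm$. Hence $\nabla^a\nabla_aU_\psi=\mathcal M(U_\psi,Y_\psi)$.

The field $\partial_r$ is the gradient of $u$, and it is null and geodesic. The identity $\Lie_{\partial_r}g=2\nabla\dd u$ and the Riccati equation for $\nabla\dd u$ give
\[
\Lie_{e_1}g=2B+2\,\dd r\,\dd u,\qquad\Lie_{e_1}B_{ab}=B_{ab}+B_{ac}B_b{}^c-R_{acbd}\,e_1^ce_1^d .
\]
Since $\psi$ preserves $u$, $r$ and $e_1$, it follows that
\[
\Lie_{e_1}\pi=2\Lie_\psi B,\qquad\Lie_{e_1}\Lie_\psi B=\mathcal M(\pi,\Lie_\psi B,\Lie_\psi\Rm).
\]
Replacing $\Lie_{e_1}$ by $\nabla_{e_1}$, or commuting $\nabla$ through $\nabla_{e_1}$, adds only terms with tame coefficients in which no further derivative appears. Applying $\nabla^j$ for $j\le2$ and using~\eqref{comm}, we find $\nabla_{e_1}Y_\psi=\mathcal M(U_\psi,\nabla U_\psi,Y_\psi)$. The $e_i$ and $\Gamma$ are tame, so passing to components and to $\Box_G$ gives~\eqref{sys}.
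\end{proof}

We next choose the fields $\psi$ to which~\eqref{sys} will be applied. Let
\[
d=\max(N,2),\qquad\tau_Q=d\log Q\quad(Q\in\mathbb N).
\]
Let $\|\cdot\|_\tau$ be the $L^2$ norm on the surface $\{u=0,\ \rho=e^{-\tau}\}$, taken with the volume element of $\gamma|_H$.

\begin{lemma}\label{L4}
There are $\psi_{(Q)}\in\mathfrak t$, converging to $s$ as $Q\to\infty$, with the following property. If $Q$ is large and $w=\Lie_{\psi_{(Q)}}X$ for a $t$-invariant tensor $X$ of given rank, then
\begin{equation}\label{poin}
\|w\|_\tau\le CQ^{-1}\|\partial w\|_\tau\qquad\text{for }\tau\ge\tau_Q ,
\end{equation}
with $C$ independent of $Q$, $\tau$ and $X$.
\end{lemma}

\begin{proof}
Apply Dirichlet's theorem to the $N-1$ ratios $\Omega_i/\Omega_1$, $i\ge2$. It gives integers $q$ and $l_1=q,l_2,\dots,l_N$ with
\begin{equation}\label{dir}
1\le q\le Q^{d-1},\qquad|q\,\Omega_i/\Omega_1-l_i|\le1/Q .
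\end{equation}
Put $Z=\sum_il_i\psi_i$ and $\psi_{(Q)}=(\Omega_1/q)Z$. Then $\psi_{(Q)}\to s$. The flow of $Z$ has period $2\pi$ and preserves $\|\cdot\|_\tau$, and $w$ has zero average under it. Wirtinger's inequality and~\eqref{dir} give
\[
\|w\|_\tau\le\|\Lie_Zw\|_\tau\le\frac q{\Omega_1}\|\Lie_sw\|_\tau+\frac1Q\sum_i\|\Lie_{\psi_i}w\|_\tau .
\]
Since $w$ is $t$-invariant, $\Lie_sw=-\rho\,e_0(w)$, and $q\rho\le1/Q$ for $\tau\ge\tau_Q$. Also $|\Lie_{\psi_i}w|\le C(|\partial w|+|w|)$. For large $Q$ the last term can be absorbed on the left.
\end{proof}

Integrals below are taken over $\{u=0,\ \rho>0\}$, with the measure obtained by contracting $t$ into the volume element of $G$. This measure is comparable to $e^{-\tau}\dd\tau$ times the volume element of $\gamma|_H$. The divergence of a $t$-invariant vector field is an exact form with respect to it. So we may integrate by parts in any expression that is quadratic in the components of $t$-invariant tensors and summed over them.

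\begin{lemma}\label{L5}
Suppose that $A=-1$ and $\theta<\theta_N$. There are constants $\tau_0$ and $C$, numbers $\lambda_Q\to\infty$, and increasing functions $h=h_Q(\tau)$ with bounded derivative, such that for large $Q$
\begin{align}
\lambda_Q\int e^{2h}\big(|f|^2+|\partial f|^2\big)&\le C\int e^{2h}|\Box_Gf|^2,\label{C1}\\
\lambda_Q\int e^{2h}|y|^2&\le C\int e^{2h}|e_1(y)|^2.\label{C2}
\end{align}
Here $f$ and $y$ are any flat $t$-invariant tensors of given ranks supported in $\tau\ge\tau_0$, and $f$ is of the form $\Lie_{\psi_{(Q)}}X$ with $X$ $t$-invariant.
\end{lemma}

\begin{proof}
In this proof $\langle\,,\rangle$, $\nabla$ and $\Box$ refer to $G$. Since $\theta_N^2=\frac4d(1-\frac1d)$, we can fix $m,m'$ with
\[
0<m<m'<1/d,\qquad\theta^2<4m(1-m).
\]

{\sl Convexity.} Let $\xi$ be a covector. Write $\xi_0=\xi(e_0)$ and $\xi_1=\xi(e_1)$, let $p$ be its part along $\Sigma$, and put $z=\xi_0-p(k)$. Appendix~\ref{appA} shows that at $\rho=0$
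\begin{equation}\label{symb}
\langle\xi,\xi\rangle=(\xi_1+z)^2-z^2+\Gamma|p|^2,\qquad\nabla^2\tau(\xi,\xi)=z^2+z\,p(k).
\end{equation}
Therefore, at $\rho=0$,
\[
\nabla^2\tau(\xi,\xi)+m\langle\xi,\xi\rangle=m(\xi_1+z)^2+(1-m)z^2+z\,p(k)+m\Gamma|p|^2 .
\]
By~\eqref{dual} and the choice of $m$, this is positive for all $\xi\ne0$ with $p(s)=0$. By compactness it becomes positive definite when a large multiple of $p(s)^2$ is added. Now $\xi(t)=p(s)+\rho\,\xi_0$, and all coefficients are tame. So there is $c_0>0$ such that, for large $\tau$,
\begin{equation}\label{convex}
\nabla^2\tau(\xi,\xi)+m\langle\xi,\xi\rangle\ge c_0|\xi|^2-C\,\xi(t)^2 .
\end{equation}
Taking $\xi=\dd\tau$ in~\eqref{symb}, for which $\xi_1=-1$ and $z=p=0$, we also get
\begin{equation}\label{dtau}
\langle\dd\tau,\dd\tau\rangle=1+O(\rho),\qquad\nabla^2\tau(\dd\tau,\dd\tau)=O(\rho).
\end{equation}

{\sl The weight.} Fix a smooth non-decreasing function $\chi$ with $\chi(x)=x-1$ for $x\le0$ and $\chi(x)=0$ for $x\ge2$. For a small $\varepsilon>0$ to be chosen, define $h$ by
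\[
h'(\tau)=\lambda(\tau):=\varepsilon Q\exp\big(m'\chi(\tau-\tau_Q)\big).
\]
Then $\lambda'=m'\lambda$ for $\tau\le\tau_Q$. For all $\tau\ge0$ we have $0\le\lambda'\le C\lambda$, $|\lambda''|\le C\lambda$ and
\begin{equation}\label{lam}
\lambda_Q:=\varepsilon e^{-m'}Q^{1-m'd}\le\lambda\le\varepsilon Q .
\end{equation}
Because $m'd<1$, we have $\lambda_Q\to\infty$. We take $Q$ so large that $\lambda_Q\ge1$.

{\sl The estimate.} Put $w=e^hf$ and $\mu=2m\lambda$. Then $e^h\Box f=I_1-I_2+\mu w$, where
\[
I_1=\Box w+\langle\dd h,\dd h\rangle w,\qquad I_2=2\langle\dd h,\dd w\rangle+(\Box h+\mu)w .
\]
There are no boundary terms on integrating by parts, since $f$ is flat and $\lambda$ is bounded. Summing over components, we obtain
\begin{align*}
-\int I_1\cdot I_2=\int\Big\{&2\nabla^2h(\dd w,\dd w)+\mu\langle\dd w,\dd w\rangle\\
&+\big[2\nabla^2h(\dd h,\dd h)-\mu\langle\dd h,\dd h\rangle\big]|w|^2+w\cdot\langle\dd(\Box h+\mu),\dd w\rangle\Big\}.
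\end{align*}
We insert $\nabla^2h=\lambda'\dd\tau\otimes\dd\tau+\lambda\nabla^2\tau$ and estimate the terms in turn.
\begin{itemize}
\item By $\lambda'\ge0$, eq.~\eqref{convex} and $|t(w)|\le C|w|$, the first two terms together are at least $2c_0\lambda|\partial w|^2-C\lambda|w|^2$.
\item By~\eqref{dtau}, the square bracket equals $2\lambda^2(\lambda'-m\lambda)+O(\rho\lambda^3)$.
\item Since $\dd\tau$ is tame, $|\partial(\Box h+\mu)|\le C\lambda$. So the last term is at least $-c_0\lambda|\partial w|^2-C\lambda|w|^2$.
\end{itemize}
On the other hand, $-I_1\cdot I_2\le\frac12|I_1-I_2|^2\le e^{2h}|\Box f|^2+\mu^2|w|^2$. Altogether,
\begin{equation}\label{main}
\int\Big\{c_0\lambda|\partial w|^2+\big[2\lambda^2(\lambda'-m\lambda)-C_1\rho\lambda^3-C_1\lambda^2\big]|w|^2\Big\}\le\int e^{2h}|\Box f|^2 ,
\end{equation}
with $C_1$ independent of $Q$ and $\varepsilon$.

Fix $\tau_0\ge0$ so that~\eqref{convex} and $2C_1\rho\le m'-m$ hold for $\tau\ge\tau_0$. Once $2C_1/\lambda_Q\le m'-m$, the bracket in~\eqref{main} is at least $(m'-m)\lambda^3$ for $\tau\le\tau_Q$. For $\tau\ge\tau_Q$ it is at least $-(m+m')\lambda^3\ge-\lambda^3$. In this second region we use Lemma~\ref{L4}, which applies to $w=\Lie_{\psi_{(Q)}}(e^hX)$. With~\eqref{lam} it gives
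\[
\int_{\tau\ge\tau_Q}\lambda^3|w|^2\le C_2\,\varepsilon^2\int_{\tau\ge\tau_Q}\lambda|\partial w|^2 .
\]
Choose $\varepsilon$ with $4C_2\varepsilon^2\le c_0$. The left side of~\eqref{main} is then at least
\[
\int\Big\{\tfrac12c_0\lambda|\partial w|^2+(m'-m)\lambda^3|w|^2\Big\}.
\]
Since $e^h|\partial f|\le|\partial w|+\lambda|w|$, this proves~\eqref{C1}.

For~\eqref{C2}, integrate the divergence of $e^{2h}|y|^2e_1$. As $e_1(\tau)=-1$,
\[
\int(2\lambda-{\rm div}\,e_1)\,e^{2h}|y|^2=2\int e^{2h}\,y\cdot e_1(y).
\]
The function ${\rm div}\,e_1$ is bounded, so~\eqref{C2} follows for large $Q$ from the Cauchy--Schwarz inequality.
\end{proof}

We can now show that $s$ is a Killing field near $H$. Suppose first that $A=-1$ and $\theta<\theta_N$. Take $\tau_0$ so large that~\eqref{sys} also holds for $\tau\ge\tau_0$. Let $\zeta(\tau)$ be a cutoff that vanishes for $\tau\le\tau_0$ and equals $1$ for $\tau\ge\tau_0+1$. Apply Lemma~\ref{L5} to $f=\zeta U_{\psi_{(Q)}}$ and $y=\zeta Y_{\psi_{(Q)}}$, and use~\eqref{sys}. Derivatives of $\zeta$ contribute only on the compact set $\tau_0\le\tau\le\tau_0+1$. There the fields are bounded uniformly in $Q$, because $\psi_{(Q)}$ converges. Hence
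\[
(\lambda_Q-C)\int e^{2h}\big(|f|^2+|\partial f|^2+|y|^2\big)\le Ce^{2h(\tau_0+1)} .
\]
Since $h$ is increasing, we get
\[
\int_{\tau\ge\tau_0+1}\big(|U_{\psi_{(Q)}}|^2+|Y_{\psi_{(Q)}}|^2\big)\le\frac C{\lambda_Q-C}\,.
\]
Letting $Q\to\infty$ gives $U_s=Y_s=0$ for $\tau\ge\tau_0+1$. In particular $\Lie_sg=0$ there.

Suppose next that $A=1$. By~\eqref{nh}, $\dd\tau$ is now uniformly timelike for large $\tau$, and an energy estimate suffices. Put
\[
\mathcal E(\tau)=e^{-\tau}\big(\|U_s\|_\tau^2+\|\partial U_s\|_\tau^2+\|Y_s\|_\tau^2\big).
\]
Take the usual energy current of the components of $U_s$ with multiplier $\nabla\tau$, and add $(|U_s|^2+|Y_s|^2)e_1$ with the sign that makes the fluxes add. This current is $t$-invariant, and its flux through a level set of $\tau$ is comparable to $\mathcal E$. By~\eqref{sys} and tameness, its divergence is bounded by $C(|U_s|^2+|\partial U_s|^2+|Y_s|^2)$. Thus $\mathcal E(\tau)\le C\int_\tau^\infty\mathcal E$, and so $e^{C\tau}\int_\tau^\infty\mathcal E$ is non-decreasing. It tends to zero by flatness, so $\mathcal E=0$ for large $\tau$.

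The substitution $(u,r,t)\to(-u,-r,-t)$ preserves the form~\eqref{gnc} and the data $\gamma,\Gamma,k,A$, and it replaces $s$ by $-s$. So the same argument applies on the side $r<0$. Thus the flow of $s$ preserves $g$ for small $|\rho|$, and so does its closure $\T$. Then $K=\partial_u=t-s$ is a Killing field as well. We have obtained our main result.

\begin{theorem}\label{T1}
Let $(M,g)$ be a smooth solution of $R_{ab}=\Lambda g_{ab}$ in dimension $n\ge4$, with a complete Killing field $t$ and a rotating degenerate horizon $H\cong\mathbb R\times\Sigma$ as described at the start of this section. Assume that $A>0$, or that $A<0$ and $\theta<\theta_N$. Then a $t$-invariant neighborhood of $H$, extending to both sides of $H$, carries commuting Killing fields $K,\psi_1,\dots,\psi_N$ with
\begin{equation}\label{dec}
t=K+\Omega_1\psi_1+\dots+\Omega_N\psi_N .
\end{equation}
The $\psi_i$ are $2\pi$-periodic, and $H$ is a Killing horizon of $K$ with zero surface gravity. No condition on $\Omega$ is required.
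\end{theorem}

\noindent{\bf Remarks.} {\bf(1)} If $\Lambda\le0$, then $A<0$ except when $\Lambda=0$, $k=0$ and $\Sigma$ is Ricci flat~\cite{DL}.

\noindent{\bf(2)} The commuting Killing fields $s$ and $k$ generate a torus acting effectively on $\Sigma$. Unless $\Sigma$ is itself a torus, its dimension is at most $n-3$. For $n=4$ this forces $k$ to be a multiple of $s$, so $\theta=0$. For $n=5$ it gives $N\le2$, so~\eqref{cond} reads $\theta<1$.

\noindent{\bf(3)} By appendix~\ref{appB}, the theorem applies to every smooth stationary spacetime whose data $(\gamma,\beta,s)$ on $H$ are those of a regular extremal Myers--Perry black hole in one of the following cases: $n=5$ with any spins; $n$ odd with $N\le2$; or any $n$ with spins near the equal-spin value. For $n\ge6$ the last case includes horizons that violate the diophantine condition.

\noindent{\bf(4)} Lemmas~\ref{L1} and~\ref{L2} need no assumption on $A$ or $\theta$. If $g$, $H$ and $\Sigma$ are analytic, elliptic regularity makes the coordinates of Lemma~\ref{L1} analytic, and $\partial_u$ is then Killing by Lemma~\ref{L2} alone. So in the setting of~\cite{HI}, no new hypothesis takes the place of the diophantine condition.

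\medskip
By Nomizu's theorem~\cite{Nom,Chr}, a Killing field on a connected open subset of a simply connected analytic spacetime extends uniquely to the whole of it. We apply this to the exterior half of the neighborhood in Theorem~\ref{T1}. Linear and commutation relations persist, because a Killing field that vanishes on an open set vanishes everywhere. This gives a global statement in which analyticity at the horizon is no longer assumed.

\begin{theorem}\label{T2}
In the situation of Theorem~\ref{T1}, suppose that $H$ bounds a simply connected domain of outer communication, and that $g$ is analytic in this open domain. Then $K$ and the $\psi_i$ extend to commuting Killing fields on the whole domain, and~\eqref{dec} holds there.
\end{theorem}

\section{Matter fields}\label{mat}

We turn to the theories of~\cite[section 3]{HI}. These couple gravity to scalars $\phi^i$ with a positive definite target metric $f_{ij}(\phi)$ and a potential $V(\phi)$, and to abelian field strengths $F^I$ with a positive definite kinetic matrix $h_{IJ}(\phi)$. We also allow minimal supergravity in $n=5$, with its Chern--Simons term~\cite[Appendix C]{HI}. We assume that $\phi$ and $F$ are smooth and $t$-invariant, and keep the other assumptions on $H$. We embed the target in a Euclidean space, so that $\phi$ is an array of functions. The vacuum proof needs attention at four points.

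First, in any Gaussian null coordinates the Raychaudhuri equation gives
\[
\partial_u\gamma=0,\qquad\partial_u\phi=0,\qquad F_{uA}=0\qquad\text{on }H .
\]
So $R_{uA}=0$ on $H$, and~\eqref{uA} is unchanged. The equation $\dd F=0$ gives $\partial_uF_{AB}=0$ on $H$, and the gauge field equation gives $\partial_uF_{ur}=0$ on $H$. Because $F_{uA}=0$, the values of $F_{AB}$ and $F_{ur}$ on $H$ do not depend on the choice of $u$. Thus $\phi$, $F_{AB}$ and $F_{ur}$ are fields on the space of generators, and they are invariant under $s$. In~\eqref{AB}, the term $\Lambda\gamma_{AB}$ is replaced by $R_{AB}|_H$, which is a function of $\gamma,\phi,D\phi,F_{AB}$ and $F_{ur}$. The tensor $E$ in the proof of Lemma~\ref{L1} is therefore still independent of $v$ and $\T$-invariant, and that proof applies as written.

Second, in the coordinates of Lemma~\ref{L1}, the $u$-derivatives of the metric, of $\phi$ and of $F$ are flat. This is the version of Lemma~\ref{L2} established in~\cite[section 3 and Appendix C]{HI}. It follows that $\phi$ and $F$ are tame. The only component to check is $F(e_0,\partial_A)=F_{uA}/\rho$, and it is smooth because $F_{uA}=0$ on $H$.

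Third, the Ricci tensor is non-negative on null vectors, and this property passes to $g_0$. So the intrinsic rigidity theorem again provides $\Gamma$, $k$, $A$ and the form~\eqref{nh}.

Fourth, we enlarge the system of Lemma~\ref{L3}. Give $\nabla^j\phi$, $\nabla^jF$ and $\nabla^j\Rm$ the orders $j$, $j+1$ and $j+2$, and let $\mathcal J_l$ be the list of those fields of order at most $l$. The field equations express $\nabla^a\nabla_a\phi$, $\nabla^aF_{ab}$ and $R_{ab}$ as smooth functions of $g$ and $\mathcal J_1$. The Bianchi identities then express $\nabla^a\nabla_aF$ through $\mathcal J_2$, and $\nabla^a\nabla_a\Rm$ through $\mathcal J_3$. Differentiating and commuting derivatives, we see that $\nabla^a\nabla_a$ of a field of order $l$ is a smooth function of $g$ and $\mathcal J_{l+1}$. Since $\mathcal J_4$ consists of $\mathcal J_3$ and $\nabla\mathcal J_3$, the proof of Lemma~\ref{L3} gives~\eqref{sys} with
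\[
U_\psi=\Lie_\psi\mathcal J_3
\]
and the same $Y_\psi$. Lemmas~\ref{L4} and~\ref{L5} and the concluding argument make no further use of the field equations. They give $U_s=Y_s=0$ near $H$, which now includes $\Lie_s\phi=0$ and $\Lie_sF=0$.

\begin{theorem}\label{T3}
Theorem~\ref{T1} holds for smooth stationary solutions of the theories above, and $K$ and the $\psi_i$ preserve $\phi$ and $F$ near $H$. In particular, in four dimensions every such solution with a rotating degenerate spherical horizon and $A\ne0$ is axisymmetric near the horizon.
\end{theorem}

The last sentence follows from Remark~(2). If $V\le0$, the strong energy condition holds, and then $A<0$ whenever $k\ne0$~\cite[Theorem 2]{Col}.

\section{Discussion}\label{disc}

We have replaced analyticity at the horizon and the diophantine condition by the inequality~\eqref{cond} on the horizon data. Its main part, $\theta<1$, has a dynamical meaning. For $n\ge5$ and $A<0$, it holds exactly when the near-horizon geometry has no null geodesic at constant $\rho>0$ that is orthogonal to both $\partial_u$ and $s$ (appendix~\ref{appA}). It is thus a near-horizon form of the familiar hypothesis that no null geodesic orthogonal to $t$ is trapped, as used in~\cite{Radu}. When $N\le2$ we need nothing more. The inequality can fail: it does so for six-dimensional Myers--Perry horizons with very unequal spins. We have no smooth result in that case, or when $A=0$.

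The rank $N$ enters only through the exponent in~\eqref{dir}. If~\eqref{dir} can be met for infinitely many $Q$ with some real $d\ge2$, the same proof works with $2\sqrt{d-1}/d$ in place of $\theta_N$. Suppose for instance that $|q\,\Omega_i/\Omega_1-l_i|\le1/q$ has infinitely many solutions, which is true for a dense $G_\delta$ set of $\Omega$. Then $\theta<1$ suffices for every $N$. So vectors that are very well approximated by rational ones are the easier case here, which reverses the situation in~\cite{HI}.

The value of $\theta_N$ has the following explanation, which is only heuristic. A separated $t$-invariant wave on~\eqref{nh}, with $A=-1$, decays towards the horizon at a local rate
\[
\nu(\tau)=\big(\Gamma|p|^2-(e^\tau p(s)+p(k))^2\big)^{1/2}.
\]
For small $p(s)$ this rate can increase with $\tau$, and the largest value of $\nu'/\nu$ is $\frac12(1-\sqrt{1-\theta^2})$. For badly approximable $\Omega$, modes whose rate is increasing at depth $\tau$ exist only with $\nu\gtrsim e^{\tau/N}$. Condition~\eqref{cond} says that $\nu$ cannot grow fast enough to stay in this range. We therefore expect~\eqref{cond} to be sharp, for such $\Omega$, among arguments that use only the inequality~\eqref{sys}. We have not proved this, and the Einstein equations may allow more.

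Finally, Theorem~\ref{T1} is local. The symmetries can be continued outwards across hypersurfaces that are pseudoconvex with respect to null geodesics orthogonal to $t$; see~\cite{IK09,Al26} for the four-dimensional case. Whether they always extend through the ergoregion of a smooth higher dimensional black hole is a separate question, which we do not address.

\appendix

\section{The Hessian of $\tau$}\label{appA}

The values at $\rho=0$ of the tame tensors $G^{-1}$ and $\nabla^2\tau$ can be computed from $G_0=g_0/\Gamma$. For $A=-1$ and $\xi=\xi_u\dd u+\xi_\rho\dd\rho+p$, eq.~\eqref{nh} gives
\[
G_0^{-1}(\xi,\xi)=\rho^2\xi_\rho^2+2\xi_\rho\big(\xi_u-\rho\,p(k)\big)+\Gamma|p|^2 .
\]
With $\xi_0=\xi_u/\rho$, $\xi_1=\rho\,\xi_\rho$ and $z=\xi_0-p(k)$, this is the first formula in~\eqref{symb}. Consider the geodesic flow, with Hamiltonian $\frac12G_0^{-1}(\xi,\xi)$. It conserves $\xi_u$. It also conserves $p(k)$ and $p(s)$, since $k$ and $s$ preserve $\gamma$, $\Gamma$ and $k$. Hamilton's equations for $\rho$ and $\xi_\rho$ give
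\[
\dot\tau=-(\xi_1+z),\qquad\dot\xi_1=\xi_0\xi_1,\qquad\dot z=\dot\xi_0=-\xi_0(\xi_1+z).
\]
Hence $\nabla^2\tau(\xi,\xi)=\ddot\tau=\xi_0z=z^2+z\,p(k)$, which is the second formula.

A geodesic orthogonal to $\partial_u$ has $\xi_0=0$. It stays at constant $\rho$ exactly when $\xi_1+z=0$, and it is then null exactly when $p\neq0$ and $p(k)^2=\Gamma|p|^2$. If $\theta<1$, eq.~\eqref{dual} excludes this for $p(s)=0$. If $\theta\ge1$, there is at some point a non-zero $p$ with $p(s)=0$ and $p(k)^2\ge\Gamma|p|^2$. For $n\ge5$ the same point also has a non-zero $p$ with $p(s)=p(k)=0$, so equality is attained for some $p$ by continuity.

\section{Myers--Perry horizons}\label{appB}

Write $n=2j+1+\epsilon$ with $\epsilon\in\{0,1\}$. Consider an extremal Myers--Perry solution~\cite{MP} with non-zero spin parameters $a_1,\dots,a_j$, scaled so that the horizon radius is $1$. Let $\varphi_i$ be the azimuthal angles and $\mu_i$ the direction cosines, with $\sum_{i\ge1}\mu_i^2+\epsilon\mu_0^2=1$. Put
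\[
y_i=\frac1{1+a_i^2},\qquad S=\sum_iy_i(1-y_i).
\]
Extremality means $\sum_iy_i=1-\epsilon/2$. The horizon data are~\cite{FKLR}
\begin{gather*}
\Gamma=\sum_iy_i\mu_i^2+\epsilon\mu_0^2,\qquad A=-2S,\qquad k=\sum_i2a_iy_i^2\,\partial_{\varphi_i},\qquad s=-\sum_ia_iy_i\,\partial_{\varphi_i},\\
\gamma(\partial_{\varphi_i},\partial_{\varphi_l})=(1+a_i^2)\mu_i^2\delta_{il}+a_ia_l\mu_i^2\mu_l^2/\Gamma ,
\end{gather*}
up to the overall signs of $k$ and $s$, which do not affect $\theta$. Therefore
\[
\tfrac14|k+2cs|^2=\sum_i\mu_i^2(1-y_i)(y_i-c)^2+\frac1\Gamma\Big(\sum_i\mu_i^2(1-y_i)(y_i-c)\Big)^2 .
\]
At each point, the value of $c$ that minimizes the first sum makes the second term vanish. So
\begin{equation}\label{MPth}
\theta^2=\max_\mu\min_c\frac{2\sum_i\mu_i^2(1-y_i)(y_i-c)^2}{S\,\Gamma}\ \le\ \min_c\max_i\frac{2(1-y_i)(y_i-c)^2}{S\,y_i}\,.
\end{equation}

For $n=5$ we have $y_1+y_2=1$ and $S=2y_1y_2$. The choice $c=2y_1y_2$ gives $\theta\le|y_1-y_2|<1$.

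For odd $n\ge7$, the choice $c=0$ gives $\theta^2\le\max_i2y_i(1-y_i)/S$. Since $1-y_l>y_i$ for $l\ne i$, we have $\sum_{l\ne i}y_l(1-y_l)>y_i(1-y_i)$. Hence $\theta<1$.

In any dimension, the bound~\eqref{MPth} is continuous in the $y_i$ and vanishes for equal spins. So~\eqref{cond} holds near equal spins, whatever the value of $N$. For $n\ge6$, the ratio $a_2y_2/(a_1y_1)$ of two angular velocities is not constant there, so it takes Liouville values.

For $n=6$, let $y_2\to0$, so that $y_1\to\frac12$ and $S\to\frac14$. Evaluate the middle expression in~\eqref{MPth} at $\mu_0=0$ and $y_2\ll\mu_1^2\ll1$. The result tends to $2$, so $\theta>1$ when $a_2$ is large.

\end{document}
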